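\documentclass[11pt]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title{Periodic automorphism towers of infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider the isomorphism types of the groups $G$, $\Aut(G)$,
$\Aut(\Aut(G)),\dots$ We prove that this sequence can have any prescribed
period, even if $G$ is finitely generated and virtually abelian. This answers a
question of Thomas in the case of infinite groups.
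\end{abstract}

\section{Introduction}

The {\it automorphism tower} of a group $G$ is the sequence defined by
$\Aut^0(G)=G$ and $\Aut^{i+1}(G)=\Aut(\Aut^i(G))$. If $G$ has trivial centre,
then so do all terms of the tower, and each of them is a normal subgroup of the
next one. A classical theorem of Wielandt \cite{Wie} says that for a finite
centreless group this chain stops growing after finitely many steps. Centreless
polycyclic groups were studied by Hulse \cite{Hul}. For arbitrary groups the
tower can be continued transfinitely, and it always terminates. This was proved
by Thomas \cite{Tho} in the centreless case and by Hamkins \cite{Ham} in general.

Less is known about the {\it isomorphism types} of the groups $\Aut^i(G)$. Scott
\cite{Sco} asked whether they form an eventually periodic sequence whenever $G$
is finite. A group may be isomorphic to its automorphism group and still have
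outer automorphisms. The standard examples are the dihedral group of order $8$
and the infinite dihedral group $D_\infty$ (for the latter see \cite{Hul}). In
both of them the period is $1$. Thomas \cite{MO} asked whether there is a group
$G$ such that
$$
\Aut(G)\not\cong G, \quad \text{but} \quad \Aut^n(G)\cong G \quad
\text{for some } n\ge 2.
$$
He posed the question for finite groups and, following a remark of Hamkins, for
infinite groups as well. We know of no earlier example of either kind.

The purpose of this paper is to answer the question for infinite groups. The
finite case, like the question of Scott, is not settled here. Let $m\ge 0$ and
$n\ge 1$ be integers. We say that the automorphism tower of $G$ has {\it type
$(m,n)$} if for all $0\le i<j$ we have
$$
\Aut^i(G)\cong \Aut^j(G) \quad \Longleftrightarrow \quad i\ge m
\ \text{ and } \ n \text{ divides } j-i.
$$
Any tower with two isomorphic terms has one of these types. We show that all of
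them occur among crystallographic groups. Below the symmetric group $S_\ell$ acts
on $\Z^\ell$ by permuting the coordinates.

\begin{thm}\label{main}
Given $m\ge 0$ and $n\ge 1$, set $\ell=2^m(2^n+1)$ and
$$
L=\{(x_1,\dots,x_\ell)\in \Z^\ell \; :\; x_1+\dots+x_\ell\equiv 0 \bmod 2^m\}.
$$
Then the group $L\rtimes (S_\ell\times\{\pm 1\})$ has trivial centre and its
automorphism tower has type $(m,n)$.
\end{thm}

Taking $m=0$ and $n=2$, we get a very simple example.

\begin{cor}\label{five}
The group $G=\Z^5\rtimes (S_5\times \{\pm 1\})$ is isomorphic to
$\Aut(\Aut(G))$, but not to $\Aut(G)$.
\end{cor}

The model for our construction is the tower of $D_\infty=\Z\rtimes\{\pm1\}$. Its
$i$th term is $2^{-i}\Z\rtimes\{\pm 1\}$, and any two terms are identified by a
dilation. We glue $\Z$, along a cyclic quotient of odd order $q$, to a lattice
that does not grow when automorphisms are adjoined. After that, only dilations by
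factors congruent to $\pm1$ modulo $q$ give isomorphisms. The same argument works
in two other classes of groups.

\begin{thm}\label{classes}
Let $n\ge 1$. A centreless group with automorphism tower of type $(0,n)$ can be
found
\begin{enumerate}
\item among polycyclic groups;
\item among finitely presented linear groups with property (T), if $n\ge 3$.
\end{enumerate}
\end{thm}

In these examples all outer automorphism groups along the tower are finite. Using
a theorem of Minasyan \cite{Min}, which rests on small cancellation theory over
relatively hyperbolic groups \cite{Osi}, we can prescribe them arbitrarily.

\begin{thm}\label{out}
Let $n\ge 1$ and let $Q_0,\dots,Q_{n-1}$ be non-trivial countable groups. Then
there exists a countable centreless group $G$ such that:
\begin{enumerate}
\item The automorphism tower of $G$ has type $(0,n)$, and
$\Out(\Aut^i(G))\cong Q_i$ for $0\le i<n$.
\item If all $Q_i$ are torsion-free, then all terms of the tower are
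torsion-free.
\item If all $Q_i$ are isomorphic to the same finitely generated abelian group,
then all terms of the tower are finitely generated.
\end{enumerate}
\end{thm}

The case $n=1$ gives groups that are isomorphic to their automorphism groups and
are very far from being complete.

\begin{cor}
Every countable group is isomorphic to $\Out(G)$ for some countable centreless
group $G\cong \Aut(G)$. There is a finitely generated torsion-free group
$G\cong\Aut(G)$ with $\Out(G)\cong \Z$.
\end{cor}

(For the trivial group one can take $G=S_3$.) One cannot expect $G$ to be
finitely generated whenever the groups $Q_i$ are. This fails already for $n=1$
and $Q_0$ the alternating group of degree $5$.

\begin{prop}\label{obstr}
Let $G$ be a finitely generated centreless group and $\mathcal S$ a finite set of
finite non-abelian simple groups. Then for some $i\ge 0$ the group
$\Out(\Aut^i(G))$ is not isomorphic to a member of $\mathcal S$.
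\end{prop}

\section{Groups of affine transformations}

We begin by fixing notation. Let $V\ne 0$ be a finite-dimensional vector space
over $\Q$ and let $\Aff(V)=V\rtimes \GL(V)$ be its affine group. A {\it lattice}
is a finitely generated subgroup of $V$ that spans $V$. In this section $P$
denotes a subgroup of $\GL(V)$ such that $-1\in P$ and $V$ is a direct sum of
irreducible $P$-modules.

\begin{defn}
For a $P$-invariant lattice $L$, we set
$$
G(L)=L\rtimes P\le \Aff(V), \qquad
L^+=\{v\in V\; :\; (p-1)v\in L \text{ for all } p\in P\}.
$$
\end{defn}

The centralizer of $G(L)$ in $\Aff(V)$ is trivial. Indeed, an affine map that
commutes with $L$ is a translation, and a translation that commutes with $-1$ is
the identity. In particular, $G(L)$ is centreless.

For finite $P$ the next lemma is a special case of Bieberbach's second theorem
(see \cite{Cha}). We include the proof since we also need infinite $P$.

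\begin{lem}\label{affine}
Let $L$ and $L'$ be $P$-invariant lattices. Then every isomorphism
$G(L)\to G(L')$ is the conjugation by a unique element of $\Aff(V)$. A map
$x\mapsto \gamma x+v$ conjugates $G(L)$ onto $G(L')$ if and only if
$$
\gamma L=L', \qquad \gamma P\gamma^{-1}=P, \qquad v\in (L')^+ .
$$
\end{lem}

\begin{proof}
Let $B$ be an abelian normal subgroup of $G(L)$ and let $p$ be the linear part of
some $b\in B$. For $u\in L$, the commutator of $b$ with the translation by $u$ is
the translation by $(p-1)u$. It lies in $B$ and so commutes with $b$. Hence
$(p-1)^2=0$. Thus the linear parts of the elements of $B$ form an abelian normal
subgroup of $P$ consisting of unipotent operators. In each irreducible summand of
$V$, the vectors fixed by this subgroup form a non-zero $P$-invariant subspace.
Therefore the subgroup is trivial, that is, $B\le L$. We conclude that $L$ is the
largest abelian normal subgroup of $G(L)$.

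Consequently, an isomorphism $f\colon G(L)\to G(L')$ restricts to an isomorphism
$L\to L'$, which extends to some $\gamma\in \GL(V)$. The embedding
$f'\colon G(L)\to\Aff(V)$ given by $f'(g)=\gamma^{-1}f(g)\gamma$ is the identity
on $L$, and hence it preserves linear parts. In particular, $f'(-1)$ has the form
$x\mapsto -x+2w$. Composing $f'$ with the conjugation by a translation, we may
assume that $f'(-1)=-1$. For each $p\in P$, the map $f'(p)$ now commutes with
$-1$. So it fixes the origin and equals $p$. Thus $f$ is a conjugation. The
conjugating element is unique because $G(L)$ has trivial centralizer.

The last claim holds since $x\mapsto\gamma x+v$ conjugates the translation by $u$
to the translation by $\gamma u$, and conjugates $p\in P$ to the map
$x\mapsto p'x+(1-p')v$, where $p'=\gamma p\gamma^{-1}$.
\end{proof}

\begin{cor}\label{tower}
Let $L_0,L_1,\dots$ be $P$-invariant lattices. Suppose that for every $i\ge 0$ we
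have $L_i^+=L_{i+1}$, and that $P$ is its own normalizer in $\GL(L_i)$. Then
$\Aut^i(G(L_0))\cong G(L_i)$. Moreover, $G(L_i)\cong G(L_j)$ if and only if
$\gamma L_i=L_j$ for some $\gamma\in\GL(V)$ normalizing $P$.
\end{cor}

\begin{proof}
By Lemma \ref{affine}, $\Aut(G(L_i))$ is isomorphic to the normalizer of $G(L_i)$
in $\Aff(V)$, and this normalizer is $L_i^+\rtimes P=G(L_{i+1})$. The second
assertion is immediate from the same lemma.
\end{proof}

\section{Periodic chains of lattices}\label{chains}

In this section we fix integers $k\ge 1$ and $m\ge 0$, an odd integer $q\ge 3$,
and a $2$-transitive subgroup $A\le S_\ell$, where $\ell=2^mq$. We assume that
one of the following conditions holds:
\begin{enumerate}
\item[(a)] $k=1$ and $A=S_\ell$;
\item[(b)] $m=0$ and every automorphism of $A$ is inner.
\end{enumerate}
Let $\Gamma\le \GL_k(\Z)$ consist of all matrices that are upper triangular
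modulo $2$. Note that $-1\in\Gamma$, and that $\Gamma=\{\pm 1\}$ if $k=1$. Let
$V=(\Q^k)^\ell$ be the space of $\ell$-tuples $v=(v_1,\dots,v_\ell)$ of vectors
from $\Q^k$. The group
$$
P=\Gamma\times A
$$
acts faithfully on $V$, where $\Gamma$ acts on each entry and $A$ permutes the
entries. We have $V=V_0\oplus V_1$, where
$$
V_0=\{v\; :\; v_1+\dots+v_\ell=0\}, \qquad V_1=\{v\; :\; v_1=\dots=v_\ell\}.
$$
The group $\Gamma$ spans the algebra of $k\times k$ rational matrices, and $A$ is
$2$-transitive. Therefore $V_0$ and $V_1$ are absolutely irreducible $P$-modules.
Their dimensions $k(\ell-1)$ and $k$ are distinct. Finally, we set
$$
L_0=\{v\in (\Z^k)^\ell\; :\; v_1+\dots+v_\ell\in 2^m\Z^k\}
$$
and denote by $\nu(q)$ the least $r\ge 1$ such that $2^r\equiv\pm 1 \bmod q$.

Our aim is to establish the following fact.

\begin{prop}\label{type}
The automorphism tower of $G(L_0)$ has type $(m,\,k\,\nu(q))$.
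\end{prop}

The proof consists of three lemmas. The first one concerns the action of $\Gamma$
on $\Q^k$. Let $e_1,\dots,e_k$ be the standard basis. Define vectors $f_j$,
$j\in\Z$, by $f_j=e_j/2$ for $1\le j\le k$ and $f_{j+k}=f_j/2$ for all $j$. Let
$\Lambda_i$ be the lattice generated by all $f_j$ with $j\le i$. Then
$$
\Lambda_0=\Z^k, \qquad |\Lambda_{i+1}:\Lambda_i|=2, \qquad
\Lambda_{i+k}=\tfrac12\Lambda_i .
$$
For $0\le i<k$ the lattice $\Lambda_i$ is generated by $\Z^k$ and
$e_1/2,\dots,e_i/2$, so it is $\Gamma$-invariant. Hence all $\Lambda_i$ are
$\Gamma$-invariant.

\begin{lem}\label{iwahori}
A vector $u\in\Q^k$ satisfies $(g-1)u\in\Lambda_i$ for all $g\in \Gamma$ if and
only if $u\in\Lambda_{i+1}$.
\end{lem}

\begin{proof}
The group $\Lambda_{i+1}/\Lambda_i$ has order $2$, so $\Gamma$ acts on it
trivially. This gives the ``if'' part.

Conversely, taking $g=-1$ we see that $u\in\frac12\Lambda_i$. Thus
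$u=c_1f_{i+1}+\dots+c_kf_{i+k}$ with $c_1,\dots,c_k\in \Z$. For $1\le r<k$, let
$g$ be the linear map that sends $f_{i+r+1}$ to $f_{i+r+1}+f_{i+r}$ and fixes the
other members of the basis $f_{i+1},\dots,f_{i+k}$. In the standard basis, $g$ is
an elementary transformation of the form $e_{j+1}\mapsto e_{j+1}+e_j$ or
$e_1\mapsto e_1+2e_k$. Hence $g\in\Gamma$ and
$(g-1)u=c_{r+1}f_{i+r}\in\Lambda_i$. Since $2f_{i+1},\dots,2f_{i+k}$ is a basis
of $\Lambda_i$, the number $c_{r+1}$ is even. Therefore
$u\in \Z f_{i+1}+\Lambda_i=\Lambda_{i+1}$.
\end{proof}

We now introduce convenient coordinates. Set
$$
W=\{v\in V\; :\; v_a-v_b\in\Z^k \text{ for all } a,b\}=(\Z^k)^\ell+V_1, \qquad
R=(\Z^k)^\ell\cap V_0,
$$
and define a homomorphism $\theta\colon W\to \Q^k\times(\Z/\ell\Z)^k$ by
$$
\theta(v)=\Big(\sum_a v_a,\ \sum_a (v_a-v_1) \bmod \ell\Big).
$$
If $v\in(\Z^k)^\ell$ has sum of entries $s$, then
$\theta(v)=(s,\, s\bmod \ell)$. Adding an element of $V_1$ to $v$ preserves the
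second component of $\theta(v)$ and changes the first one arbitrarily. So
$\theta$ is surjective. If $\theta(v)=0$, then $v\in V_0$ and
$\ell v_1\in\ell\Z^k$, whence $\ker\theta=R$. For $v\in W$ and $\sigma\in A$ we
have $(\sigma-1)v\in R$, so $A$ acts trivially on $W/R$. The map $\theta$ is
clearly $\Gamma$-equivariant.

Since $\ell=2^mq$, we may write the values of $\theta$ as triples
$$
(s,b,c)\in \Q^k\times(\Z/q\Z)^k\times(\Z/2^m\Z)^k.
$$
As $q$ is odd, every vector $s\in\Z[1/2]^k$ has a well-defined residue
$\bar s\in(\Z/q\Z)^k$. For $i\ge 0$ we set
\begin{equation}\label{Li}
L_i=\theta^{-1}\big(\{(s,\bar s,c)\; :\; s\in 2^m\Lambda_i,\ \ 2^ic=0\}\big).
\end{equation}
For $i=0$ this agrees with the earlier definition. Each $L_i$ contains $L_0$ as a
subgroup of finite index and is a $P$-invariant lattice. Observe also that
\begin{equation}\label{index}
R\le L_i\cap V_0 \qquad\text{and}\qquad |L_i\cap V_0:R|=2^{k\min\{i,m\}}.
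\end{equation}

\begin{lem}\label{plus}
For every $i\ge 0$ we have $L_i^+=L_{i+1}$.
\end{lem}

\begin{proof}
Let $v\in L_{i+1}$, $\theta(v)=(s,\bar s,c)$, and $p=(g,\sigma)\in P$. Then
$$
\theta((p-1)v)=\big((g-1)s,\ (g-1)\bar s,\ (g-1)c\big).
$$
By Lemma \ref{iwahori}, $(g-1)s\in 2^m\Lambda_i$. Further, $2^i(g-1)c=0$, because
$g=\pm 1$ in case (a) and $c=0$ in case (b). Thus $v\in L_i^+$.

Conversely, let $v\in L_i^+$. We first check that $v\in W$. In case (a), let
$\sigma$ be the transposition of $a$ and $b$. The tuple $(\sigma-1)v$ lies in
$L_i\le W$. One of its entries is $v_a-v_b$, and another one is $0$ since
$\ell\ge 3$. Hence $v_a-v_b\in \Z^k$. In case (b), formula \eqref{index} gives
$(\sigma-1)v\in L_i\cap V_0=R$ for all $\sigma\in A$, and the claim follows from
the transitivity of $A$.

Now write $\theta(v)=(s,b,c)$. We have $(g-1)s\in 2^m\Lambda_i$ for all
$g\in\Gamma$, so $s\in 2^m\Lambda_{i+1}$ by Lemma \ref{iwahori}. Taking $p=-1$,
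we obtain $2v\in L_i$, which yields $2b=2\bar s$ and $2^{i+1}c=0$. Since $q$ is
odd, $b=\bar s$. Therefore $v\in L_{i+1}$.
\end{proof}

For a non-zero rational number $\lambda$, let $\delta_\lambda\in\GL(V)$ be the
map that is the identity on $V_0$ and multiplies $V_1$ by $\lambda$. It
centralizes $P$. Since $\delta_\lambda v-v\in V_1$ for all $v\in V$, it preserves
$W$, and in our coordinates it acts by
\begin{equation}\label{delta}
(s,b,c)\mapsto(\lambda s,b,c).
\end{equation}

\begin{lem}\label{normalizer}
Suppose that $\gamma\in\GL(V)$ normalizes $P$ and $\gamma L_i=L_j$ for some
$0\le i\le j$. Then:
\begin{enumerate}
\item $\min\{i,m\}=\min\{j,m\}$;
\item $j-i=kr$ for an integer $r$, and $\gamma\in P\delta_\lambda$, where
$\lambda=\pm 2^{-r}$ and $\lambda\equiv 1\bmod q$.
\end{enumerate}
\end{lem}

\begin{proof}
We are free to multiply $\gamma$ by elements of $P$. The subspaces $V_0$ and
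$V_1$ are irreducible and have distinct dimensions, so $\gamma$ preserves each of
them. Hence $\gamma$ normalizes $A$, which is the kernel of the action of $P$ on
$V_1$. The induced automorphism of $A$ is inner. In case (b) this is an
assumption. In case (a) it holds because the automorphism preserves traces, and
thus takes transpositions to transpositions. So we may assume that $\gamma$
centralizes $A$.

The permutation module $\Q^\ell$ of $A$ is the sum of two non-isomorphic
absolutely irreducible modules. It follows that there are
$\gamma_0,\gamma_1\in\GL_k(\Q)$ such that $\gamma$ acts entrywise by $\gamma_0$
on $V_0$ and by $\gamma_1$ on $V_1$. A $2$-transitive group of degree at least
$3$ has trivial centre, so $\Gamma$ is the centralizer of $A$ in $P$. Therefore
$\gamma$ normalizes $\Gamma$. This means that $\gamma_0$ and $\gamma_1$ both
normalize $\Gamma$ and induce the same automorphism of it. As $\Gamma$ spans the
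full matrix algebra, $\gamma_1=\lambda\gamma_0$ for some $\lambda\in\Q$.

Next we use the equality $\gamma(L_i\cap V_0)=L_j\cap V_0$. In case (b), both
lattices are equal to $R$, so $\gamma_0\in\GL_k(\Z)$, and the first claim is
trivial. In case (a), $\gamma_0$ is a rational number, and comparing covolumes by
means of \eqref{index} gives
$$
|\gamma_0|^{\ell-1}=2^{\min\{i,m\}-\min\{j,m\}}.
$$
The exponent on the right is then divisible by $\ell-1$. Its absolute value is at
most $m<\ell-1$, so it is zero. This proves the first claim and shows that
$\gamma_0=\pm 1$.

In both cases $\gamma_0$ belongs to $\GL_k(\Z)$ and normalizes $\Gamma$. The
image of $\Gamma$ in $\GL_k(\Z/2\Z)$ is the group of all invertible upper
triangular matrices, which is its own normalizer. Hence $\gamma_0\in\Gamma$, and
we may assume that $\gamma=\delta_\lambda$.

Comparing \eqref{Li} with \eqref{delta}, we see that
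$\lambda\Lambda_i=\Lambda_j$ and that $\overline{\lambda s}=\bar s$ for all
$s\in 2^m\Lambda_i$. The first equality implies $|\lambda|^k=2^{i-j}$. Since
$\lambda$ is rational, $j-i=kr$ and $\lambda=\pm 2^{-r}$ for an integer $r$. The
second equality now says that $\lambda\equiv 1\bmod q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{type}]
Apply Lemma \ref{normalizer} with $i=j$. Then $\lambda=\pm 1$ and
$\lambda\equiv 1\bmod q$, so $\lambda=1$ because $q\ge 3$. Thus $P$ is its own
normalizer in $\GL(L_i)$. By Lemma \ref{plus} and Corollary \ref{tower}, we have
$\Aut^i(G(L_0))\cong G(L_i)$ for all $i\ge 0$.

Let $i<j$. If $G(L_i)\cong G(L_j)$, then Corollary \ref{tower} and Lemma
\ref{normalizer} show that $i\ge m$ and $j-i=kr$ with $2^r\equiv\pm 1\bmod q$.
The last condition means that $\nu(q)$ divides $r$. Conversely, suppose that
$i\ge m$ and $j-i=kr$, where $\nu(q)$ divides $r$. Choose the sign of
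$\lambda=\pm 2^{-r}$ so that $\lambda\equiv 1\bmod q$. Then
$\delta_\lambda L_i=L_j$ by \eqref{Li} and \eqref{delta}. Hence
$G(L_i)\cong G(L_j)$.
\end{proof}

\section{Proofs of the main results}

The first two theorems are obtained by choosing the parameters in Proposition
\ref{type}.

\begin{proof}[Proof of Theorem \ref{main}]
Take $k=1$, $q=2^n+1$, and $A=S_\ell$. We have $2^n\equiv -1\bmod q$, while
$0<2^r\pm 1<q$ for $0<r<n$. Therefore $\nu(q)=n$, and $G(L_0)$ is the group in
the statement.
\end{proof}

In the situation of Corollary \ref{five} everything can be written down
explicitly. If $\mathbf 1=(1,1,1,1,1)$, then $L_i=\Z^5+2^{-i}\Z\,\mathbf 1$. An
isomorphism $G\to\Aut^2(G)$ is induced by the linear map that subtracts
$\frac14\mathbf 1$ from each standard basis vector.

\begin{proof}[Proof of Theorem \ref{classes}]
For the first part we need an odd prime $q$ with $\nu(q)=n$. If $n=3$, take
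$q=7$. Otherwise Zsigmondy's theorem \cite{Zsi} provides a prime $q$ such that
$2$ has multiplicative order $2n$ modulo $q$, and then $\nu(q)=n$. Let $k=1$,
$m=0$, and let $A$ be the group of all maps $x\mapsto ax+b$, $a\ne0$, of the
field $\Z/q\Z$. This group is soluble and $2$-transitive. It is the holomorph of
a cyclic group of odd order, so all its automorphisms are inner. Thus condition
(b) holds, and the polycyclic group $G(L_0)=\Z^q\rtimes(\{\pm1\}\times A)$ has a
tower of type $(0,n)$.

For the second part take $k=n$, $m=0$, $q=3$, and $A=S_3$. Again (b) holds. Since
$\nu(3)=1$, the tower of the linear group $G(L_0)$ has type $(0,n)$. This group
is commensurable with $E=(\Z^n)^3\rtimes\SL_n(\Z)$, and in particular it is
finitely presented. The group $E$ is the product of three subgroups isomorphic to
$\Z^n\rtimes \SL_n(\Z)$, and the latter has property (T) for $n\ge 3$ (see
\cite{BHV}). Hence every isometric action of $E$ on a Hilbert space has bounded
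orbits. By the Delorme--Guichardet theorem, $E$ has property (T), and so does
$G(L_0)$.
\end{proof}

The proof of Theorem \ref{out} depends on the following result of Minasyan.

\begin{thm}[\cite{Min}]\label{Minasyan}
For every countable group $C$ there exists an infinite $2$-generated torsion-free
group $N$ such that all non-trivial elements of $N$ are conjugate and
$\Out(N)\cong C$.
\end{thm}

Such a group $N$ is simple and non-abelian, and we identify it with its group of
inner automorphisms. The next lemma is well known. It allows one to pass from
towers of normalizers to automorphism towers, a method that goes back to Thomas
\cite{Tho}.

\begin{lem}\label{simple}
Let $N$ be a non-abelian simple group and let $G,G'$ be subgroups of $\Aut(N)$
containing $N$. Then $G$ is centreless, and every isomorphism $G\to G'$ is the
conjugation by a unique element of $\Aut(N)$.
\end{lem}

\begin{proof}
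The centralizer of $N$ in $\Aut(N)$ is trivial. Hence $G$ is centreless, and each
non-trivial normal subgroup of $G$ meets $N$ non-trivially and so contains it.
The same is true of $G'$. Therefore an isomorphism $f\colon G\to G'$ restricts to
some $\alpha\in\Aut(N)$. For every $g\in G$, the elements $f(g)$ and
$\alpha g\alpha^{-1}$ act on $N$ in the same way, so they are equal. Uniqueness
is clear.
\end{proof}

\begin{lem}\label{transfer}
Let $U$ be a countable group that is the union of a strictly increasing chain of
subgroups $H_i$, $i\in\Z$. Suppose that $N_U(H_i)=H_{i+1}$ for all $i$, and that
there is $t\in\Aut(U)$ with $t(H_i)=H_{i+n}$ for all $i$, where $n\ge1$. Then
there is a centreless group $G$ such that:
\begin{enumerate}
\item the automorphism tower of $G$ has type $(0,n)$;
\item for each $i\ge 0$, the group $\Aut^i(G)$ is an extension of a $2$-generated
torsion-free group by $H_i$, and $\Out(\Aut^i(G))\cong H_{i+1}/H_i$.
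\end{enumerate}
\end{lem}

\begin{proof}
Set $C=U\rtimes\langle t\rangle$. Suppose that an element $ut^r$, where $u\in U$
and $r\in\Z$, conjugates $H_i$ onto $H_j$. Then $uH_{i+nr}u^{-1}=H_j$. Taking
normalizers in $U$ repeatedly, we get $uH_{i+nr+s}u^{-1}=H_{j+s}$ for all
$s\ge 0$. If $s$ is large, then $u\in H_{j+s}$, and hence $H_{i+nr+s}=H_{j+s}$.
Thus $j=i+nr$. It follows that $H_i$ and $H_j$ are conjugate in $C$ exactly when
$n$ divides $j-i$. In the case $i=j$ we obtain $r=0$, so
$N_C(H_i)=N_U(H_i)=H_{i+1}$.

Let $N$ be the group given by Theorem \ref{Minasyan} for this $C$. Denote by
$G_i$ the preimage of $H_i$ under the map $\Aut(N)\to\Out(N)\cong C$. By Lemma
\ref{simple}, $G_i$ is centreless and $\Aut(G_i)$ is the normalizer of $G_i$ in
$\Aut(N)$, which is $G_{i+1}$. By the same lemma, $G_i\cong G_j$ if and only if
$H_i$ and $H_j$ are conjugate in $C$. So $G=G_0$ has the required properties.
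\end{proof}

\begin{proof}[Proof of Theorem \ref{out}]
It suffices to construct a chain as in Lemma \ref{transfer} such that
$H_{i+1}/H_i\cong Q_i$ for $0\le i<n$. We also need $U$ to be torsion-free under
the assumption of the second claim, and each $H_i$ to be finitely generated under
the assumption of the third one.

{\bf Case 1.} All $Q_i$ are isomorphic to a finitely generated abelian group $Q$.
Multiplication by $x-1$ is injective on $M_0=Q\otimes\Z[x^{\pm1}]$, so $M_0$
embeds in $M=Q\otimes\Z[x^{\pm 1},(x-1)^{-1}]$. Set
$$
M_i=(x-1)^{-i}M_0, \qquad U=M\rtimes\langle x\rangle, \qquad
H_i=M_i\rtimes\langle x\rangle .
$$
The subgroups $H_i$ form a chain with union $U$. Each of them is isomorphic to
$Q\wr\Z$, and so is finitely generated. An element $v\in M$ normalizes $H_i$ if
and only if $(x-1)v\in M_i$, that is, $v\in M_{i+1}$. Therefore
$N_U(H_i)=H_{i+1}$ and $H_{i+1}/H_i\cong M_{i+1}/M_i\cong Q$. Let $t$ be the
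automorphism of $U$ that fixes $x$ and multiplies $M$ by $(x-1)^{-n}$. Then
$t(H_i)=H_{i+n}$. If $Q$ is torsion-free, then so is $U$.

{\bf Case 2.} The groups $Q_i$ are arbitrary. Here we use an iterated wreath
product that is infinite in both directions. Define $Q_j$ for all $j\in\Z$ by
$Q_{j+n}=Q_j$. Let $X$ be the set of sequences $y=(y_j)_{j\in\Z}$ such that
$y_j\in Q_j$ for all $j$ and $y_j=1$ for almost all $j$. Given $j\in\Z$,
$z\in X$, and $h\in Q_j$, let $g(j,z,h)$ be the following permutation of $X$. If
$y_r=z_r$ for all $r>j$, it replaces the coordinate $y_j$ of $y$ by $hy_j$.
Otherwise it fixes $y$. Let $U$ be the countable group generated by all these
permutations.

By a {\it block of level $i$} we mean the set of all sequences in $X$ that agree
with a given one in all coordinates $j\ge i$. The blocks of level $i$ inside a
block of level $i+1$ are indexed by $Q_i$. Every element of $U$ permutes the
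blocks of each level. Moreover, when it takes one block of level $i+1$ to
another, the induced map on the index set $Q_i$ is a left translation. Both
statements are obvious for the generators, and they pass to products.

Let $X_i$ be the block of level $i$ that contains the trivial sequence, and let
$H_i$ be its setwise stabilizer in $U$. Then $H_i\le H_{i+1}$. Since
$g(j,z,h)\in H_i$ for $i>j$, the union of the subgroups $H_i$ is $U$. The action
of $H_{i+1}$ on the blocks of level $i$ inside $X_{i+1}$ defines an epimorphism
$H_{i+1}\to Q_i$ with kernel $H_i$. In particular, the chain is strictly
increasing and $H_{i+1}\le N_U(H_i)$.

Conversely, let $u\in N_U(H_i)$. Then $H_i$ stabilizes the block $uX_i$. Suppose
that this block is not contained in $X_{i+1}$, and choose $z\in uX_i$ and
$h\in Q_i\setminus\{1\}$. The permutation $g(i,z,h)$ fixes $X_{i+1}$ pointwise,
so it belongs to $H_i$. However, it moves the block $uX_i$, a contradiction.
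Hence $uX_i\subseteq X_{i+1}$, which implies $u\in H_{i+1}$. Thus
$N_U(H_i)=H_{i+1}$. The shift of coordinates by $n$ normalizes $U$ and takes
$X_i$ to $X_{i+n}$, so it induces the required automorphism $t$.

Finally, assume that all $Q_i$ are torsion-free, and let $u\in U\setminus\{1\}$.
As $u$ is a product of finitely many generators, there is a largest $j$ such that
$u$ changes the $j$th coordinate of some sequence. Then $u$ stabilizes every
block of level $j+1$, and in one of them it induces a non-trivial left
translation of $Q_j$. Therefore $u$ has infinite order.
\end{proof}

It remains to explain why finite generation cannot be achieved in general.

\begin{proof}[Proof of Proposition \ref{obstr}]
Set $G_i=\Aut^i(G)$. Since $G$ is centreless, $G_i$ is a normal subgroup of
$G_{i+1}$ with trivial centralizer. Assume that every quotient $G_{i+1}/G_i$ is
isomorphic to a member of $\mathcal S$. Then all $G_i$ are finitely generated.
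Hence the set $\mathcal N_i$ of normal subgroups of $G_i$ whose quotients are
isomorphic to members of $\mathcal S$ is finite. The group $G_{i+1}$ acts on
$\mathcal N_i$ by conjugation. We will show that
$|\mathcal N_{i+1}|<|\mathcal N_i|$ for all $i\ge 1$, which is impossible.

Let $K\in\mathcal N_{i+1}$ and $K\ne G_i$. Both $K$ and $G_i$ are maximal normal
subgroups of $G_{i+1}$, so
$$
G_{i+1}/(K\cap G_i)=G_i/(K\cap G_i)\times K/(K\cap G_i),
$$
and the first factor is isomorphic to $G_{i+1}/K$. Thus $K\cap G_i$ is a fixed
point of $G_{i+1}$ in $\mathcal N_i$. It determines $K$, because the second
factor is the centralizer of the first one. Therefore $|\mathcal N_{i+1}|$
exceeds the number of fixed points in $\mathcal N_i$ by at most $1$.

On the other hand, $G_{i-1}\in\mathcal N_i$ is not a fixed point. Indeed,
otherwise conjugation would give a homomorphism $G_{i+1}\to\Aut(G_{i-1})=G_i$
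that is the identity on $G_i$. Its kernel would be a non-trivial normal subgroup
of $G_{i+1}$ meeting $G_i$ trivially, and hence centralizing $G_i$. So the orbit
of $G_{i-1}$ has at least two elements, and there are at most $|\mathcal N_i|-2$
fixed points. We obtain $|\mathcal N_{i+1}|\le|\mathcal N_i|-1$, as claimed.
\end{proof}

\end{document}
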